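# A Moving Frame Proof of the Characterization of Fefferman-Type Almost Grassmann Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

Guo associated an almost Grassmann structure of type $(2,n+1)$ to every path geometry of dimension $2n+1$, proved that this construction is normal, and characterized its local results by parallel tractors and curvature conditions. We give a short proof of these results. Normality is read off from an explicit connection attached to a spray. Conversely, we recover the spray from the torsion equations in a single adapted frame. The proof shows that the curvature conditions in the characterization can be replaced by one condition on the torsion. We also give a direct proof of Guo's characterization of the related construction on almost Grassmann structures of type $(2,n)$.

## 1 Introduction

Let $M$ be a manifold of dimension $2n+1$, $n\ge 1$. A path geometry $(M,E,V)$ consists of a line distribution $E$ and an involutive distribution $V$ of rank $n$ such that $E\cap V=0$ and the Lie bracket induces an isomorphism $E\otimes V\cong TM/(E\oplus V)$. Locally, this is the geometry of the unparametrized solutions of a system of second order ODEs. An almost Grassmann structure $(M,E,F)$ of type $(2,m)$, $m\ge2$, lives on a manifold of dimension $2m$. It consists of vector bundles $E$ and $F$ of ranks $2$ and $m$ with isomorphisms
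$$TM\cong E^*\otimes F\quad\text{and}\quad \wedge^2E^*\cong\wedge^mF .$$

Crampin and Saunders [4] attached an almost Grassmann structure to every projective class of sprays. Guo [7] defined such a structure by a Fefferman-type functor on Cartan geometries. She proved that the functor preserves normality [7, Proposition 15] and characterized the structures that locally arise from it [7, Theorem 17]. Her proof of normality uses the harmonic curvature of path geometries and the improved Bianchi identity. Her characterization uses a holonomy reduction, the correspondence space theorem, a comparison of two Kostant codifferentials and a normalization of the reduced Cartan connection. The torsion-free case needs a further theorem on parallel adjoint tractors.

We prove both results without these tools; see Proposition 1 and Theorem 2. For a spray, we write down a connection for which each term of the two normality conditions vanishes separately. For the converse, we show that the parallel tractors single out coordinates, and that in these coordinates the torsion equations say that the structure comes from a spray. No other component of the curvature enters, so we obtain a sharper characterization, and the torsion-free case is immediate.

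A second construction in [7] starts from an almost Grassmann structure of type $(2,n)$ and is not normal in general. Its characterization [7, Theorem 27] rests on a generalized correspondence space theorem and a stepwise normalization, both modelled on [8]. In Theorem 4 we reprove it from a formula for the normal connection.

Our local model is classical in substance. The normalization of the spray goes back to Douglas [5]. The connection we attach to it is of Thomas–Whitehead type, as in the work of Crampin and Saunders [3], and the almost Grassmann structure of a spray is the subject of [4]. We claim no novelty for these formulae, but we verify all that we need. A different elementary description of the tractor connection of a path geometry is given by Čap and Guo [1]. From the general theory [2] we use only the formula for the Kostant codifferential, the local form of a path geometry, and the existence and uniqueness of normal Cartan connections, on which the definition of the constructions already depends.

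## 2 Parabolic Background in Tractor Form

We describe Cartan geometries by their standard tractor bundles. The Cartan connection is then the connection matrix in adapted unimodular frames. Repeated indices are summed.

### 2.1 Almost Grassmann Structures

A *tractor connection* of type $(2,m)$ on $M$ is a volume-preserving connection $\nabla$ on a vector bundle $\mathcal T$ of rank $m+2$, equipped with a volume form and a rank two subbundle $E$, such that for $F=\mathcal T/E$ the map
$$TM\to \operatorname{Hom}(E,F),\qquad \xi\mapsto(s\mapsto\nabla_\xi s \bmod E)\tag{1}$$
is an isomorphism. This map and the volume form define an almost Grassmann structure. The curvature $\kappa\in\Omega^2(M,\mathfrak{sl}(\mathcal T))$ induces the torsion $\tau\in\Omega^2(M,\operatorname{Hom}(E,F))$.

The trace pairing identifies $T^*M$ with $\operatorname{Hom}(F,E)\subseteq\mathfrak{sl}(\mathcal T)$. For dual bases $\xi_r$ of $TM$ and $Z_r$ of $T^*M$, put
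$$K_1(\xi)=\sum_r Z_r\,\kappa(\xi,\xi_r),\qquad K_2(\xi)=\sum_r\kappa(\xi,\xi_r)\,Z_r .\tag{2}$$
The connection is *normal* if $K_1=K_2$; see [2, Lemma 3.1.11]. Every almost Grassmann structure of type $(2,m)$ is induced by a normal tractor connection, which is unique up to isomorphism [2, Theorem 3.1.14 and Subsection 4.1.3].

Let $s_0,s_1$ be a frame of $E$ and let $f_i$ be a frame of $F$ with dual frame $f^i$. Define the *adapted coframe* by $\nabla s_0\equiv\theta^if_i$ and $\nabla s_1\equiv\phi^if_i$ modulo $E$, and let $X_i,Y_i$ be its dual frame. Then $\theta^i$ and $\phi^i$ correspond to $s_0\otimes f^i$ and $s_1\otimes f^i$, so
$$\begin{aligned}K_1(\xi)&=s_0\otimes f^i\kappa(\xi,X_i)+s_1\otimes f^i\kappa(\xi,Y_i),\\ K_2(\xi)&=\big(\kappa(\xi,X_i)s_0+\kappa(\xi,Y_i)s_1\big)\otimes f^i .\end{aligned}\tag{3}$$
The map $K_1(\xi)$ has image in $E$, and $K_2(\xi)$ annihilates $E$. We call $\tau$ *trace-free* if both maps lie in $\operatorname{Hom}(F,E)$. This holds for every normal connection. In terms of the two-forms $\tau^i_0=f^i\kappa s_0$ and $\tau^i_1=f^i\kappa s_1$, it means that for all $\xi$,
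$$\tau^i_\epsilon(\xi,X_i)=\tau^i_\epsilon(\xi,Y_i)=0\quad(\epsilon=0,1),\tag{4}$$
$$\tau^i_0(\xi,X_j)+\tau^i_1(\xi,Y_j)=0 .\tag{5}$$

### 2.2 Path Geometries

Here the Cartan geometries on $M^{2n+1}$ are given by a bundle $\mathcal T$ of rank $n+2$ with a volume form, subbundles $L\subseteq\Pi$ of ranks $1$ and $2$ with $\Pi/L$ oriented, and a volume-preserving connection $\nabla$. One requires that $\nabla_\xi$ preserves both $L$ and $\Pi$ only for $\xi=0$. The underlying distributions are
$$E=\{\xi:\nabla_\xi\text{ preserves }\Pi\},\qquad V=\{\xi:\nabla_\xi\text{ preserves }L\}.$$
The bundle $\wedge^{n+1}(E\oplus V)\cong L^{-2}\otimes(\Pi/L)^{-n}\otimes\wedge^{n+2}\mathcal T$ is oriented, and negating the volume form reverses this orientation. Every path geometry with oriented $E\oplus V$ is induced by a regular normal geometry of this kind, which is unique up to isomorphism [2, Theorem 3.1.14 and Subsection 4.4.3]. The orientation convention is that of [7].

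Now $T^*M$ consists of the endomorphisms $Z$ with $Z\mathcal T\subseteq\Pi$, $Z\Pi\subseteq L$ and $ZL=0$. The value of $Z$ on $\xi$ is $\operatorname{tr}(Z\omega(\xi))$, where $\omega$ is the connection matrix in a frame adapted to the flag. By [2, Lemma 3.1.11], normality means that
$$2\sum_r[Z_r,\kappa(\xi,\xi_r)]-\sum_r\kappa([Z_r,\xi],\xi_r)=0 .$$
For reasons of degree, the second sum only involves values of $\kappa$ on $\wedge^2(E\oplus V)$. Regularity is also a condition on these values. Hence the geometry is regular and normal as soon as
$$\kappa|_{\wedge^2(E\oplus V)}=0\quad\text{and}\quad\sum_r[Z_r,\kappa(\xi,\xi_r)]=0\ \text{ for all }\xi.\tag{6}$$

### 2.3 The Two Constructions

For a path geometry with oriented $E\oplus V$, let $p:\tilde M\to M$ be the bundle of covectors $\varphi\in\Pi^*$ that vanish on $L$ and are positive on $\Pi/L$. For an almost Grassmann structure of type $(2,n)$, put $\Pi=E$ and $\tilde M=E^*\setminus\{0\}$. In both cases, let $(\mathcal T,\nabla)$ be the normal geometry and set
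$$\tilde{\mathcal T}=p^*\mathcal T\oplus\mathbb R\mu,\qquad \tilde E_\varphi=\{s+\varphi(s)\mu: s\in\Pi\},\tag{7}$$
with the product volume form. The connection $p^*\nabla\oplus d$ is a tractor connection of type $(2,n+1)$. Its underlying structure $(\tilde M,\tilde E,\tilde F)$ is the *Fefferman-type space*.

These are the constructions of [7, Sections 5 and 6]. Indeed, in the standard basis $u_1,\dots,u_{n+3}$, the embedding [7, (19)] lets $SL(n+2,\mathbb R)$ act on the span of $u_1,u_2+u_3,u_4,\dots,u_{n+3}$ and fix $\mu=-u_3$. The distinguished plane is spanned by $u_1$ and $u_2=(u_2+u_3)+\mu$, as in (7).

We denote by $\nu$ the cotractor with $\nu(\mu)=1$ and kernel $p^*\mathcal T$. Both $\mu$ and $\nu$ are parallel for $p^*\nabla\oplus d$. Their projections $\eta\in\Gamma(\tilde F)$ and $\varphi\in\Gamma(\tilde E^*)$ are nowhere vanishing.

## 3 The Construction on Path Geometries

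Put $m=n+1$. The indices $i,j,k,l,s$ run from $1$ to $m$, and $a$ runs from $0$ to $m$.

Let $U\subseteq\mathbb R^m\times(\mathbb R^m\setminus\{0\})$ be open and invariant under $(x,y)\mapsto(x,ty)$, $t>0$. Let $\Gamma^i$ be functions on $U$ that are positively homogeneous of degree two in $y$. Lower indices on $\Gamma$ denote derivatives with respect to $y$. We assume that
$$\Gamma^i_i=0.\tag{8}$$
Consider the coframe and dual frame
$$\theta^i=dx^i,\quad\phi^i=dy^i+\Gamma^i_k\,dx^k,\qquad X_i=\partial_{x^i}-\Gamma^k_i\partial_{y^k},\quad Y_i=\partial_{y^i}.\tag{9}$$
On $M=U/\mathbb R_+$ we obtain a path geometry. The distribution $E$ is spanned by the projection of the spray $y^iX_i=y^i\partial_{x^i}-2\Gamma^i\partial_{y^i}$, and $V$ by the projections of the $Y_i$.

Every path geometry is locally of this form. Indeed, it is locally an open subset of a projectivized tangent bundle, with $V$ vertical and $E\oplus V$ tautological [2, Proposition 4.4.4]. So $E$ is spanned by the projection of some spray. Adding $hy^i$ to $\Gamma^i$, with $h$ homogeneous of degree one, does not change $E$ and adds $(m+1)h$ to $\Gamma^i_i$. Thus we can achieve (8).

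Let $\mathcal T$ be the trivial bundle with frame $e_0,\dots,e_m$ and dual frame $e^a$. Define
$$\Gamma^0=\frac1n\Big(\frac12\Gamma^i_s\Gamma^s_i-\partial_{x^i}\Gamma^i\Big),\qquad \nabla e_0=dx^i\,e_i,\qquad\nabla e_j=\Gamma^a_{jk}\,dx^k\,e_a.\tag{10}$$
The functions $\Gamma^a_{jk}$ are homogeneous of degree zero, so $\nabla$ is defined over $M$. By (8), it preserves the two volume forms $\pm e^0\wedge\dots\wedge e^m$. We choose the sign that induces the given orientation of $E\oplus V$. Write $y=y^ie_i$, put $L=\mathbb Re_0$ and $\Pi=\operatorname{span}(e_0,y)$, and orient $\Pi/L$ by $y$.

**Proposition 1** *The data above form the regular normal Cartan geometry of $(M,E,V)$. The Fefferman-type space is $U$, with adapted coframe (9) for the frames $s_0=e_0$, $s_1=y+\mu$ and $f_i=e_i \bmod\tilde E$. The connection $p^*\nabla\oplus d$ is normal, and its curvature satisfies*
$$\kappa(y^lY_l,\,\cdot\,)=0,\qquad\kappa(Y_l,y^kX_k)=0.\tag{11}$$
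*In particular, the construction is normal for every path geometry.*

***Proof*** We compute on $U$. By Euler's identity,
$$\nabla e_0=\theta^ie_i,\qquad\nabla y\equiv\phi^ie_i\mod L .$$
So $\nabla_\xi$ preserves $L$ exactly when $\xi\in\operatorname{span}(Y_i)$, and it preserves $\Pi$ exactly when $\xi\in\operatorname{span}(y^iX_i,y^iY_i)$. Hence we have a Cartan geometry on $M$ inducing $E$ and $V$. The condition $\varphi(y)=1$ identifies $\tilde M$ with $U$. The same two formulae show that (9) is the adapted coframe.

The connection matrix only involves the forms $dx^k$, and $\Gamma^a_{jk}$ is symmetric in $j,k$. Therefore
$$\kappa e_0=0,\qquad\kappa(Y_l,Y_k)=0,\qquad\kappa(Y_l,X_k)e_j=\Gamma^a_{jkl}\,e_a .$$
The functions $\Gamma^a_{jkl}$ are symmetric in $j,k,l$ and satisfy $y^j\Gamma^a_{jkl}=0$ and $\Gamma^i_{ikl}=0$. This gives (11). Moreover, by (8),
$$e^i\kappa(X_i,X_l)e_j=X_i\Gamma^i_{jl}-\Gamma^i_{sl}\Gamma^s_{ij}+n\Gamma^0_{jl}.$$
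The right-hand side vanishes, since differentiating the definition of $\Gamma^0$ twice gives
$$n\Gamma^0_{jl}=\Gamma^i_{sl}\Gamma^s_{ij}+\Gamma^s_i\Gamma^i_{sjl}-\partial_{x^i}\Gamma^i_{jl}=\Gamma^i_{sl}\Gamma^s_{ij}-X_i\Gamma^i_{jl}.$$
Altogether, for every $\xi$ we have
$$\kappa(\xi,X_i)e_0=0,\quad\kappa(\xi,Y_i)y=0,\quad e^i\kappa(\xi,X_i)=0,\quad e^i\kappa(\xi,Y_i)=0.\tag{12}$$

Both normality statements follow from (12). On $\tilde M$ we have $\kappa s_1=\kappa y$ and $f^i\kappa=e^i\kappa$, so (3) gives $K_1=K_2=0$.

On $M$, the curvature vanishes on $\wedge^2(E\oplus V)$, by (11) and $\kappa(Y_l,Y_k)=0$. A covector on $M$ pulls back to $v_i\theta^i+w_i\phi^i$ with $w_iy^i=0$, and it corresponds to the endomorphism $e_0\otimes v_ie^i+y\otimes w_ie^i$. Applying this to the one-form $\kappa(\xi,\cdot\,)$ gives
$$\sum_r[Z_r,\kappa(\xi,\xi_r)]=[e_0\otimes e^i,\kappa(\xi,X_i)]+[y\otimes e^i,\kappa(\xi,Y_i)],$$
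which vanishes by (12). So (6) holds. By uniqueness, we have found the regular normal geometry. □

Now let $(\tilde M,\tilde E,\tilde F)$ be any almost Grassmann structure of type $(2,n+1)$, $n\ge1$. Let $\tilde\nabla$ be its normal tractor connection on $\tilde{\mathcal T}$, with curvature $\tilde\kappa$ and torsion $\tilde\tau$. Consider the following conditions, of which the first two are those of [7, Theorem 17].

- **(i)** There are parallel sections $\mu\in\Gamma(\tilde{\mathcal T})$ and $\nu\in\Gamma(\tilde{\mathcal T}^*)$ with $\nu(\mu)=1$ whose projections $\eta\in\Gamma(\tilde F)$ and $\varphi\in\Gamma(\tilde E^*)$ have no zeros.
- **(ii)** The distribution $\varphi\otimes\tilde F$ is involutive, $\tilde\kappa(\varphi\otimes\eta,\cdot\,)=0$, and $\tilde\kappa(\varphi\otimes\tilde F,\tilde E^*\otimes\eta)\subseteq\operatorname{Hom}(\tilde F,\tilde E)$.
- **(ii′)** The distribution $\varphi\otimes\tilde F$ is involutive and $\tilde\tau(\varphi\otimes\eta,\cdot\,)=0$.

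Clearly, (ii) implies (ii′).

**Theorem 2** *Notation as above.*

*(a) The Fefferman-type space of a path geometry satisfies (i) and (ii).*

*(b) If (i) and (ii′) hold, then $(\tilde M,\tilde E,\tilde F)$ is locally isomorphic to the Fefferman-type space of a path geometry, and (ii) holds.*

*(c) If $\tilde\tau=0$, then (i) implies (ii′) and hence (ii).*

*Thus $(\tilde M,\tilde E,\tilde F)$ locally arises from a path geometry if and only if (i) and (ii), or equivalently (i) and (ii′), hold near every point.*

***Proof*** By Proposition 1, the normal connection of a Fefferman-type space is $p^*\nabla\oplus d$, so (i) holds. In the local model we have $\varphi\otimes f_i=Y_i$ and $\eta=-y^if_i$. Hence $\varphi\otimes\eta=-y^iY_i$ and $\tilde E^*\otimes\eta=\operatorname{span}(y^iX_i,y^iY_i)$. Now (ii) follows from (11), which proves (a).

Assume (i) and work near a given point. The bundle $\mathcal T=\ker\nu$ is parallel and $\tilde{\mathcal T}=\mathcal T\oplus\mathbb R\mu$, so $\mathcal T$ inherits a parallel volume form. Since $\varphi\ne0$, the intersection $L=\mathcal T\cap\tilde E$ is a line bundle and $\mathcal T/L=\tilde F$. Choose a frame $e_0,\dots,e_m$ of $\mathcal T$ with $e_0\in L$ and write
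$$\tilde\nabla e_0=\alpha\, e_0+\theta^ie_i,\qquad\tilde\nabla e_j=\rho_j\,e_0+\gamma^i_j\,e_i .$$
There is a unique $y=y^ie_i$ with $y+\mu\in\tilde E$. We use the frames $s_0=e_0$, $s_1=y+\mu$ and $f_i=e_i\bmod\tilde E$. As in the model, $Y_i=\varphi\otimes f_i$ and $\eta=-y^if_i$, so $y\neq0$. Since $\mu$ is parallel,
$$\tilde\nabla s_1=\sigma e_0+\phi^ie_i,\qquad\text{where }\ \phi^i=dy^i+\gamma^i_jy^j,\quad\sigma=y^j\rho_j .$$
Differentiating once more, we find the components of $\tilde\tau$:
$$\tau^i_0=d\theta^i+(\gamma^i_j-\delta^i_j\alpha)\wedge\theta^j,\qquad\tau^i_1=d\phi^i+\gamma^i_j\wedge\phi^j-\sigma\wedge\theta^i.\tag{13}$$
The common kernel of the $\theta^i$ is $\varphi\otimes\tilde F$. If $\tilde\tau=0$, it is involutive by the first equation. This proves that (i) implies (ii′) in (c). It remains to prove (b), so assume (ii′).

*Step 1: the frame.* By the Frobenius theorem, we may choose $e_1,\dots,e_m$ so that $\theta^i=dx^i$. Multiplying all $e_a$ by one function does not change the $\theta^i$, so we may also assume that the frame has volume $\pm1$. Then $\alpha+\gamma^i_i=0$, and (4) and (13) give
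$$0=\tau^i_0(Y_k,X_i)=\gamma^i_i(Y_k)-m\,\alpha(Y_k)=-(m+1)\,\alpha(Y_k).$$
So $\alpha=\alpha_i\,dx^i$. Replacing $e_i$ by $e_i+\alpha_ie_0$, we obtain a frame with
$$\theta^i=dx^i,\qquad\alpha=0,\qquad\gamma^i_i=0 .$$

*Step 2: the coordinates.* Write $\gamma^i_j=A^i_{jk}\theta^k+B^i_{jk}\phi^k$. Since $\tau^i_0=\gamma^i_j\wedge\theta^j$, equation (5) gives
$$\tau^i_1(Y_j,Y_k)=B^i_{jk},\qquad\tau^i_1(Y_j,X_k)=A^i_{jk}-A^i_{kj}.\tag{14}$$
By (ii′), both expressions vanish upon contraction with $y^j$. Hence
$$\phi^i=dy^i+N^i_k\,dx^k,\qquad\text{where }\ N^i_k=A^i_{jk}y^j=A^i_{kj}y^j.\tag{15}$$
In particular, $(x,y)$ are local coordinates and $Y_j=\partial_{y^j}$. Moreover, $A^i_{ik}=0$ because $\gamma^i_i=0$, and $A^i_{ik}-A^i_{ki}=\tau^i_0(X_k,X_i)=0$ by (4). So both traces of $A$ vanish, and $N^i_i=0$.

*Step 3: the spray.* Evaluate the second equation of (13) on $(Y_j,X_k)$ and compare with (14). The result is
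$$\partial_{y^j}N^i_k=2A^i_{jk}-A^i_{kj}+\sigma(Y_j)\,\delta^i_k .$$
Contracting $i$ with $k$ gives $\sigma(Y_j)=0$. Contracting with $y^k$ and using (15) then gives $y^k\partial_{y^j}N^i_k=N^i_j$. Therefore the functions $\Gamma^i=\frac12N^i_ky^k$ satisfy
$$\Gamma^i_j=N^i_j,\qquad y^j\Gamma^i_j=2\Gamma^i,\qquad\Gamma^i_i=0 .$$
By the middle equation, they extend from a small coordinate ball to functions that are positively homogeneous of degree two in $y$. The adapted coframe $(\theta^i,\phi^i)$ is now exactly (9).

Matching the frames $s_0,s_1,f_i$ with those of Proposition 1 therefore gives a local isomorphism to a Fefferman-type space, where the sign of the volume form in the model is the one found in Step 1. This isomorphism preserves $\varphi$ and $\eta$, so (ii) follows from (a). □

The words "near every point" in Theorem 2 are needed. The flat Grassmannian locally arises from the construction, but each of its global parallel tractors projects to a section with zeros.

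## 4 The Construction on Almost Grassmann Structures

We need the standard computation behind the Rho tensor; compare [7, Lemma 18]. On $T^*M\otimes T^*M=(E\otimes F^*)^{\otimes2}$, let $t_E$ and $t_F$ be the commuting involutions that exchange the two factors $E$ and the two factors $F^*$, respectively.

**Lemma 3** *Let $\nabla$ be a tractor connection of type $(2,m)$ with trace-free torsion, and let $S\in\Omega^1(M,\operatorname{Hom}(F,E))$. Then $\nabla+S$ has the same underlying structure and torsion, and its tensors (2) are*
$$K_1-(m-t_E)S\quad\text{and}\quad K_2+(2-t_F)S .$$
*In particular, $S$ can be chosen so that the second tensor vanishes. Moreover, $\nabla+S$ is normal for $S=(m+2-t_E-t_F)^{-1}(K_1-K_2)$.*

***Proof*** The map (1) is unchanged because $S$ annihilates $E$. The curvature changes by $d^\nabla S$. Its value on $(\xi,\zeta)$ preserves $E$, and it induces $S(\xi)\zeta-S(\zeta)\xi$ on $E$ and $\xi S(\zeta)-\zeta S(\xi)$ on $F$. Insert this in (2) and use
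$$\sum_rZ_r\xi_r=m\operatorname{id}_E,\qquad\sum_r\xi_rZ_r=2\operatorname{id}_F,$$
$$\sum_rZ_r\,\xi\, S(\xi_r)=(t_ES)(\xi),\qquad\sum_rS(\xi_r)\,\xi\, Z_r=(t_FS)(\xi).$$
The last two identities are immediate for decomposable $S$. Finally, $2-t_F$ and $m+2-t_E-t_F$ are invertible, because $t_E$ and $t_F$ commute and have eigenvalues $\pm1$. □

Let $(\tilde M,\tilde E,\tilde F)$ be of type $(2,n+1)$, $n\geq2$, with $\tilde\nabla$, $\tilde\kappa$ and $\tilde\tau$ as before. For a nowhere vanishing $\eta\in\Gamma(\tilde F)$, put $\tilde V=\tilde E^*\otimes\eta$. Let $\tilde{\mathcal N}$ be the bundle of endomorphisms of $\tilde{\mathcal T}$ that annihilate the preimage of $\mathbb R\eta$ and have image in it. The following is [7, Theorem 27].

**Theorem 4** *The structure $(\tilde M,\tilde E,\tilde F)$ is locally the Fefferman-type space of an almost Grassmann structure of type $(2,n)$ if and only if the following hold near every point.*

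*(i) There are a parallel tractor $\mu$ and a cotractor $\nu$ with $\nu(\mu)=1$ whose projections $\eta$ and $\varphi$ have no zeros. The one-form $\tilde\nabla\nu$ has values in $\operatorname{Ann}(\eta)\subseteq\tilde F^*$ and vanishes on $\tilde V$.*

*(ii) $\tilde\kappa(\tilde V,\tilde V)=0$ and $\tilde\kappa(\tilde V,T\tilde M)\subseteq\tilde{\mathcal N}$.*

*On a Fefferman-type space, these conditions hold globally.*

***Proof*** Start with $(M,E,F)$. By Lemma 3, we may add some $S$ to its normal connection so that the resulting connection $\nabla'$ has $K_2'=0$. Since $S$ annihilates $\tilde E$, the connection $p^*\nabla'\oplus d$ still induces the Fefferman-type structure.

By (1) and (7), the map $Tp$ is induced by the isomorphism $\iota=\operatorname{id}+\mu\otimes\varphi:p^*E\to\tilde E$ and the projection $\tilde F\to\tilde F/\mathbb R\eta=p^*F$. So $\tilde V$ is the vertical bundle, and a covector $Z$ on $M$ pulls back to $\iota Z$. The curvature of $p^*\nabla'\oplus d$ is pulled back from $M$ and annihilates $\mu$. Hence its tensors (2) are $\iota K_1'$ and $0$, and its torsion is trace-free. Pullback commutes with $t_E$ and $t_F$, so Lemma 3 gives the normal connection:
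$$\tilde\nabla=\big(p^*(\nabla'+R)\oplus d\big)+\mu\otimes(\varphi\circ R),\qquad R=(n+3-t_E-t_F)^{-1}K_1'.\tag{16}$$
Here $R\in\Omega^1(M,\operatorname{Hom}(F,E))$. We read off that $\tilde\nabla\mu=0$ and $\tilde\nabla\nu=-\varphi\circ R$, which gives (i). Only the last term of (16) depends on the fiber coordinate $\varphi$. So for a vertical vector $v\in E^*$ we get $\tilde\kappa(v,\xi)=\mu\otimes(v\circ R(Tp\,\xi))$, which gives (ii).

Conversely, assume (i) and (ii). The quotient $\tilde{\mathcal T}/\mathbb R\mu$ inherits a connection, a parallel volume form and a subbundle isomorphic to $\tilde E$. In an adapted unimodular frame, write its connection matrix as
$$\omega=\begin{pmatrix}a&b\\ \theta&c\end{pmatrix},\qquad\ker\theta=\tilde V .$$
By (ii), the curvature of $\omega$ vanishes on $\wedge^2\tilde V$, and its contraction with a vector in $\tilde V$ has only an upper right block. The lower left block of the curvature is $d\theta+\theta\wedge a+c\wedge\theta$, so $\tilde V$ is involutive. Shrink $\tilde M$ to a foliation chart with leaf space $q:\tilde M\to M$.

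Along the leaves, the connection is flat and preserves the subbundle. We may therefore choose the frame parallel along the leaves, so that $\omega(\tilde V)=0$. For $v\in\Gamma(\tilde V)$, the Lie derivative $\mathcal L_v\omega$ is then the contraction of the curvature with $v$. Hence $a$, $c$ and $\theta$ descend to $M$. Together with $b=0$, they define a tractor connection $\nabla$ of type $(2,n)$ on a trivial bundle $\mathcal T\supseteq E$ over $M$.

The torsion of $\nabla$ pulls back to $\tilde\tau$ modulo $\eta$. Apply (4) and (5) on $\tilde M$ with $f_{n+1}=\eta$. The vectors $X_{n+1}$ and $Y_{n+1}$ lie in $\tilde V$ and so insert trivially into $\tilde\tau$. It follows that the torsion of $\nabla$ is trace-free. By Lemma 3, $\nabla$ becomes normal after adding a form that annihilates $E$. So $p^*\nabla\oplus d$ induces the Fefferman-type structure on $E^*\setminus\{0\}$.

Finally, identify $\tilde{\mathcal T}$ with $q^*\mathcal T\oplus\mathbb R\mu$ by $t\mapsto(t\bmod\mu)+\nu(t)\mu$. Then $\varphi$ becomes a map $\Phi:\tilde M\to E^*\setminus\{0\}$ covering $q$, and the pair $(\tilde{\mathcal T},\tilde E)$ is the pullback of (7) under $\Phi$. The difference
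$$\tilde\nabla-(q^*\nabla\oplus d)=b-\mu\otimes\tilde\nabla\nu$$
annihilates $\tilde E$ by (i). So the isomorphism (1) of $\tilde M$ is the composition of $T\Phi$ with the isomorphism (1) of $E^*\setminus\{0\}$. Thus $T\Phi$ is invertible, and $\Phi$ is a local isomorphism of almost Grassmann structures. □
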